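\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\AhA}{A\times\widehat{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Stabilizer states and Wehrl entropy: a short proof]{Stabilizer states and the Wehrl conjecture on locally compact Abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
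Nicola determined the wave functions of the stabilizer states on a locally compact Abelian group, and proved that these states characterize the minimizers of the Wehrl entropy. We give a short, self-contained proof of both theorems in their full generality. It rests on the Plancherel theorem, Pontryagin duality and the multiplication law of the Heisenberg group. The original proof depends on a classification of maximal isotropic subgroups, on the cases of equality in an uncertainty principle and, through the latter, on an existence theorem for characters of second degree. None of these is used here.
\end{abstract}

\subjclass[2020]{81P45, 81S30, 43A25}
\keywords{Stabilizer states, Wehrl entropy, locally compact Abelian groups, characters of second degree}

\maketitle

\section{Introduction and discussion of the main results}

Let $A$ be a locally compact Abelian (LCA) group with dual group $\hA$, both written additively, and take a quantum system whose Hilbert space is unitarily identified with $L^2(A)$. We make no distinction between a vector and its wave function, and a \emph{state} is a nonzero vector up to a scalar factor. The Haar measures on $A$ and $\hA$ are matched so that the Fourier transform is unitary, and the phase space $\AhA$ carries their Radon product. The Weyl-Heisenberg operators
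\[
W(x,\xi)\psi(t)=\xi(t)\psi(t-x),\qquad (x,\xi)\in\AhA,
\]
are unitary and obey the multiplication law
\begin{equation}\label{eq law}
W(x,\xi)W(x',\xi')=\overline{\xi'(x)}\,W(x+x',\xi+\xi').
\end{equation}

This note gives a simpler proof of the two main theorems of Nicola's paper \cite{nicola26} on these operators. We recall each of them in turn and explain how the proof differs from the earlier one.

\subsection{Stabilizer states}
The operators $uW(z)$, with $u\in U(1)$ and $z\in\AhA$, form the Heisenberg group $\mathbb{H}_A$, which is given the topology of $U(1)\times\AhA$.

\begin{definition}
The class $\fG$ consists of the compact subgroups $\cG\subset\mathbb{H}_A$ that the homomorphism $uW(z)\mapsto z$ maps injectively onto a set $K$ of measure $1$. Thus $K$ is a compact subgroup of $\AhA$ and
\[
\cG=\{\alpha(z)W(z):\ z\in K\}
\]
for a function $\alpha:K\to U(1)$. We call $(K,\alpha)$ the \emph{data} of $\cG$. The group $\cG$ \emph{stabilizes} a vector $\phi\neq0$ if each of its elements fixes $\phi$, and then $\phi$ is a \emph{stabilizer state}.
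\end{definition}

The wave functions in question are built from Weil's \emph{characters of second degree} \cite{weil}. For an LCA group $H$, these are the continuous functions $h:H\to U(1)$ with
\begin{equation}\label{eq second}
h(x+x')=h(x)h(x')\,\beta(x)(x'),\qquad x,x'\in H,
\end{equation}
where $\beta:H\to\widehat H$ is a continuous homomorphism such that $\beta(x)(x')=\beta(x')(x)$. They form a group ${\rm Ch}_2(H)$.

\begin{definition}\label{def S}
An \emph{$S$-state} is a state with wave function
\[
\phi(t)=c\,h_0(t-y),\qquad c\in\mathbb{C}\setminus\{0\},\quad y\in A,
\]
where $h_0$ is the extension by zero of some $h\in{\rm Ch}_2(H)$, and $H\subset A$ is a compact open subgroup.
\end{definition}

Below, $H^\bot\subset\hA$ is the group of characters that are trivial on $H$.

\begin{theorem}[{\cite[Theorem 1.4]{nicola26}}]\label{thm stab}
The stabilizer states coincide with the $S$-states. More precisely, the following hold.

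{\rm (a)} Let $\phi,y,H,h$ be as in Definition \ref{def S}, and $\beta$ as in \eqref{eq second}. Exactly one group in $\fG$ stabilizes $\phi$. Its data are
\begin{equation}\label{eq data}
K=\{(x,\xi)\in H\times\hA:\ \xi|_H=\beta(x)\},\qquad \alpha(x,\xi)=\overline{h(-x)\xi(y)}.
\end{equation}

{\rm (b)} Let $\cG\in\fG$ have data $(K,\alpha)$, and let $H$ be the projection of $K$ to $A$. Then $\cG$ stabilizes exactly one state, which is found in three steps.
\begin{itemize}
\item[(i)] The subgroup $H$ is compact and open, $H^\bot=\{\eta:(0,\eta)\in K\}$, and $\alpha(0,\cdot)$ is a continuous character of $H^\bot$. Some $y\in A$ satisfies $\eta(y)=\overline{\alpha(0,\eta)}$ for all $\eta\in H^\bot$.
\item[(ii)] For any such $y$, the rule $h(-x)=\overline{\alpha(x,\xi)\xi(y)}$, $(x,\xi)\in K$, defines a function $h\in{\rm Ch}_2(H)$.
\item[(iii)] The stabilized state has wave function $h_0(t-y)$, where $h_0$ is the extension of $h$ by zero.
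\end{itemize}
\end{theorem}

For qubits and qudits, normal forms of this kind go back to \cite{dehaene,hostens}. Bermejo-Vega and Van den Nest \cite[Theorem 8]{bermejo} showed that a stabilizer state over any finite Abelian group is a quadratic phase on a coset. In \cite{nicola26} the general case starts from the structure of $K$. This group is shown to be a maximal compact open isotropic subgroup, the classification of such subgroups in \cite[Section 3]{nicola24} supplies $H^\bot$ and $\beta$, and $h$ is then checked against them.

We proceed in the opposite order. Before anything is known about the shape of $K$, the law \eqref{eq law} already produces $h$ and $\beta$, and hence an $S$-state fixed by $\cG$. The shape of $K$ then follows from the uniqueness in part (a). Isotropy and maximality never enter.

\subsection{Wehrl entropy}
Given a unit vector $\phi$, put $\phi_z=W(z)\phi$. The Husimi function of a density operator $\rho$ (a nonnegative operator of trace $1$) and its Wehrl entropy relative to a concave function $G$ are
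\[
u_{\phi,\rho}(z)=\bra{\phi_z}\rho\ket{\phi_z},\qquad
\cE_G(\phi,\rho)=\int_{\AhA}G(u_{\phi,\rho}(z))\,dz.
\]

\begin{theorem}[{\cite[Theorem 1.5]{nicola26}}]\label{thm wehrl}
Suppose that $G:[0,1]\to\R$ is concave and $G(0)=0$. Then all unit vectors $\phi$ and density operators $\rho$ satisfy
\begin{equation}\label{eq wehrl}
\cE_G(\phi,\rho)\geq G(1).
\end{equation}
When $G$ is not linear, these three conditions are equivalent:
\begin{itemize}
\item[(i)] $\cE_G(\phi,\rho)=G(1)$;
\item[(ii)] $u_{\phi,\rho}$ is the indicator function of a set of measure $1$;
\item[(iii)] $\phi$ is an $S$-state and $\rho=\ket{\phi_z}\bra{\phi_z}$ for some $z\in\AhA$.
\end{itemize}
\end{theorem}

Neither theorem places any restriction on $A$, although $S$-states exist only when $A$ has a compact open subgroup. On $\R^d$ the corresponding problem is Wehrl's conjecture \cite{wehrl}, proved by Lieb \cite{lieb}, with the cases of equality settled by Carlen \cite{carlen}. Zelenov \cite{zelenov} gave a lower bound for the Wehrl entropy on LCA groups that is attained at coherent states. For second countable $A$, the case $G(\tau)=-\tau^2$, $\rho=\ket{\phi}\bra{\phi}$ of Theorem \ref{thm wehrl} amounts to the description by Eisner and Tao \cite[Theorem 1.4]{eisner} of the extremizers of the Gowers norm $U^3$ in $L^2$.

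The substance of Theorem \ref{thm wehrl} is the implication (ii)$\Rightarrow$(iii). In \cite{nicola26} it is deduced from the cases of equality in the support uncertainty principle \cite[Theorems 4.5 and 5.2]{nicola24}, followed by an argument on cosets that excludes mixed states. Those cases of equality depend on the classification mentioned above and on Igusa's theorem \cite[Lemma 6]{igusa} that every $\beta$ comes from a character of second degree.

Two observations replace this chain. First, a single point at which $u_{\phi,\rho}=1$ determines $\rho$. Second, the function $z\mapsto\braket{\phi_z}{\phi}$ then provides the data of a group that stabilizes $\phi$. Theorem \ref{thm stab} therefore applies directly, and the character of second degree comes from its explicit formula instead of an existence theorem.

Some short computations are common to the two proofs. They are carried out in full, and credited, where they occur.

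\section{Tools from harmonic analysis}

\subsection{Notation and standard facts}
We write $|E|$ for the measure of a set $E$ and $\chi_E$ for its indicator function. Inner products are linear in the second argument. Besides the Plancherel theorem and the Riemann-Lebesgue lemma, we use three textbook facts.
\begin{itemize}
\item Nonempty open sets have positive Haar measure.
\item A nontrivial continuous character of a compact group has integral zero \cite[Lemma 23.19]{hewitt}.
\item Each continuous character of a closed subgroup of $\hA$ has the form $\eta\mapsto\eta(y)$ with $y\in A$ \cite[Theorem 24.8 and Corollary 24.12]{hewitt}.
\end{itemize}

\subsection{Coherent state transform}
For $\phi,\psi\in L^2(A)$ and $z=(x,\xi)$, let
\[
V_\phi\psi(z)=\braket{W(z)\phi}{\psi}=\int_A\overline{\xi(t)\phi(t-x)}\,\psi(t)\,dt.
\]
This function is continuous and vanishes at infinity, and Moyal's identity holds (see \cite{grochenig}):
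\begin{equation}\label{eq moyal}
\int_{\AhA}\overline{V_{\phi}\psi}\;V_{\phi'}\psi'\,dz=\braket{\phi'}{\phi}\braket{\psi}{\psi'}.
\end{equation}
We recall the reason. If $\phi,\psi\in C_c(A)$, then $V_\phi\psi(x,\cdot)$ is the Fourier transform of $\psi\,\overline{\phi(\cdot-x)}$, which is a continuous, compactly supported function of $x$ with values in $L^1(A)$. So $V_\phi\psi\in C_0(\AhA)$ by the Riemann-Lebesgue lemma. The Plancherel theorem in $\xi$ and an integration in $x$ give $\|V_\phi\psi\|_2=\|\phi\|\|\psi\|$. Since also $|V_\phi\psi|\leq\|\phi\|\|\psi\|$, both properties pass to $\phi,\psi\in L^2(A)$ by density, and polarization yields \eqref{eq moyal}.

\section{Stabilizer states}

We begin with a criterion that serves for both theorems. Formula \eqref{eq V} is \cite[Proposition 3.4]{nicola26}, and the fact that $\{|V_\phi\phi|=1\}$ is a group appears in \cite[Proposition 4.1]{nicola24}. For qudits, this use of $V_\phi\phi$ is familiar from stabilizer testing \cite{gross}.

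\begin{proposition}\label{pro criterion}
A unit vector $\phi$ is a stabilizer state if and only if $|V_\phi\phi|$ takes no values other than $0$ and $1$. If $\cG\in\fG$, with data $(K,\alpha)$, stabilizes $\phi$, then
\begin{equation}\label{eq V}
V_\phi\phi=\alpha\ \text{ on }K,\qquad V_\phi\phi=0\ \text{ outside }K.
\end{equation}
Moreover, $\phi$ determines $\cG$, and $\cG$ determines $\phi$ up to a phase.
\end{proposition}

\begin{proof}
For $u\in U(1)$, the case of equality in the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq fix}
uW(z)\phi=\phi\quad\Longleftrightarrow\quad V_\phi\phi(z)=u.
\end{equation}

Suppose that $|V_\phi\phi|=\chi_K$ for a set $K$. Then $K$ is compact because $V_\phi\phi\in C_0$, and $|K|=1$ by \eqref{eq moyal}. By \eqref{eq fix}, the subgroup of all elements of $\mathbb{H}_A$ that fix $\phi$ is $\{V_\phi\phi(z)W(z):z\in K\}$. It is a continuous image of $K$ and projects bijectively onto $K$, so it belongs to $\fG$.

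Conversely, let $\cG$ stabilize $\phi$. By \eqref{eq fix}, $V_\phi\phi=\alpha$ on $K$. Hence $K$ alone contributes $1$ to $\int|V_\phi\phi|^2\,dz=1$, and by continuity $V_\phi\phi$ vanishes on the open complement of $K$. This proves \eqref{eq V}, which recovers $\cG$ from $\phi$. If $\cG$ also stabilizes a unit vector $\psi$, then \eqref{eq moyal} and \eqref{eq V} give
\[
|\braket{\phi}{\psi}|^2=\int_{\AhA}\overline{V_\phi\phi}\;V_\psi\psi\,dz=|K|=1,
\]
so $\psi$ is a multiple of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stab}]
(a) We may take $c=|H|^{-1/2}$, so that $\|\phi\|=1$, and we compute $V_\phi\phi$ as in \cite[Proposition 4.4]{nicola24}. If $x\notin H$, then $\phi$ and $\phi(\cdot-x)$ have disjoint supports and $V_\phi\phi(x,\xi)=0$. If $x,s\in H$, then $\overline{h(s-x)}\,h(s)=\overline{h(-x)}\,\beta(x)(s)$ by \eqref{eq second}. The substitution $t=y+s$ therefore gives
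\[
V_\phi\phi(x,\xi)=\overline{h(-x)\xi(y)}\cdot\frac1{|H|}\int_H\overline{\xi(s)}\,\beta(x)(s)\,ds,\qquad x\in H.
\]
The average is $1$ if $\xi|_H=\beta(x)$ and $0$ otherwise. So \eqref{eq V} holds for the pair \eqref{eq data}, and (a) follows from Proposition \ref{pro criterion}.

\smallskip
(b) The projection $\cG\to K$ is a continuous bijection of compact Hausdorff spaces, so $\alpha$ is continuous. Since $K$ is a subgroup of measure $1$, the function $\chi_K=\chi_K*\chi_K$ is continuous. Thus $K$ is compact and open, and so is $H$. As $\cG$ is a group, \eqref{eq law} shows that
\[
\alpha(z+z')=\alpha(z)\alpha(z')\,\overline{\xi'(x)},\qquad z=(x,\xi),\ z'=(x',\xi')\in K.
\]
In particular, $\alpha(0,\cdot)$ is a continuous character of $N:=\{\eta:(0,\eta)\in K\}$. Hence there is $y\in A$ with $\eta(y)=\overline{\alpha(0,\eta)}$ for all $\eta\in N$. Fix any such $y$ and put $f(x,\xi)=\overline{\alpha(x,\xi)\xi(y)}$ on $K$. Then $f=1$ on $\{0\}\times N$, and
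\begin{equation}\label{eq f}
f(z+z')=f(z)f(z')\,\xi'(x).
\end{equation}

With $z\in\{0\}\times N$, this identity reads $f(z+z')=f(z')$. So $f(x,\xi)$ depends only on $x$, and we may write it as $h(-x)$. Applied to $-z$ and $-z'$, the same identity becomes
\begin{equation}\label{eq h}
h(x+x')=h(x)h(x')\,\xi'(x),\qquad x\in H,\quad (x',\xi')\in K.
\end{equation}
It follows that $\beta(x'):=\xi'|_H$ depends only on $x'$, and that $\beta(x')(x)=\beta(x)(x')$. The map $\beta$ is a homomorphism because $K$ is a group. Both $h(x)=f(-x,-\xi)$ and $\beta(x)=\xi|_H$ are continuous as functions of $(x,\xi)\in K$. They are therefore continuous on $H$, since $K\to H$, a continuous surjection of compact Hausdorff spaces, is a quotient map. Thus $h\in{\rm Ch}_2(H)$.

Now apply (a) to the $S$-state $\phi=h_0(\cdot-y)$. By the definitions of $\beta$ and $h$, the group with data \eqref{eq data} contains $\cG$. So $\cG$ stabilizes $\phi$, and by Proposition \ref{pro criterion} it stabilizes no other state. The uniqueness in (a) shows that $K$ is exactly the set in \eqref{eq data}, and setting $x=0$ there gives $N=H^\bot$. This establishes (i)--(iii).

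Together, (a) and (b) show that the stabilizer states are the $S$-states.
\end{proof}

\section{Minimizing the Wehrl entropy}

\begin{proof}[Proof of Theorem \ref{thm wehrl}]
Write $\rho=\sum_jp_j\ket{\psi_j}\bra{\psi_j}$, a finite or countable sum with unit vectors $\psi_j$, weights $p_j>0$ and $\sum_jp_j=1$. Then
\begin{equation}\label{eq husimi}
u(z):=u_{\phi,\rho}(z)=\sum_jp_j|\braket{\phi_z}{\psi_j}|^2=\sum_jp_j|V_\phi\psi_j(z)|^2.
\end{equation}
The series converges uniformly, so $u$ is continuous. Also $0\leq u\leq1$, and $\int u\,dz=1$ by \eqref{eq moyal}.

The inequality and the equivalence of (i) and (ii) follow from concavity, as in \cite{nicola26}. The function $F(\tau)=G(\tau)-\tau G(1)$ is concave and vanishes at $0$ and $1$. Hence $F\geq0$, and
\[
\cE_G(\phi,\rho)=G(1)+\int_{\AhA}F(u(z))\,dz\in[G(1),+\infty].
\]
This is \eqref{eq wehrl}. If $G$ is not linear, then $F$ is positive at one point of $(0,1)$, and by concavity at all of them. So (i) holds exactly when the open set $\{0<u<1\}$ has measure zero, that is, when it is empty. As $\int u\,dz=1$, this is (ii).

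Under (ii) there is a point $z$ with $u(z)=1$. By \eqref{eq husimi}, $|\braket{\phi_z}{\psi_j}|=1$ for every $j$. Each $\psi_j$ is then a unimodular multiple of $\phi_z$, and so $\rho=\ket{\phi_z}\bra{\phi_z}$. It thus suffices to compare (ii) and (iii) for $\rho$ of this form. In that case \eqref{eq law} gives
\[
u(w)=|\braket{\phi_w}{\phi_z}|^2=|V_\phi\phi(w-z)|^2,\qquad w\in\AhA,
\]
so (ii) says that $|V_\phi\phi|$ takes no values other than $0$ and $1$. By Proposition \ref{pro criterion} this means that $\phi$ is a stabilizer state, and by Theorem \ref{thm stab} that it is an $S$-state.
\end{proof}

\begin{remark}
The uncertainty principle on which the proof in \cite{nicola26} relies is now a special case. Take the concave function $G=\chi_{(0,1]}$ and $\rho=\ket{\psi}\bra{\psi}$. Theorem \ref{thm wehrl} then says that unit vectors $\phi,\psi$ satisfy $|\{V_\phi\psi\neq0\}|\geq1$, with equality exactly when $\phi$ is an $S$-state and $\psi=e^{i\theta}W(z)\phi$ for some $\theta$ and $z$. This is the description of the optimizers in \cite[Theorems 4.5 and 5.2]{nicola24}.
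\end{remark}

\end{document}
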